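\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Determining an anisotropic conductivity with known eigenvectors: uniqueness and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We study the inverse conductivity problem in dimension $n\ge3$ when the eigenvectors of the conductivity are known and all its eigenvalues are unknown functions. Whether this information restores uniqueness was left open in \cite{Ab}, where numerical evidence suggested that it does. We show that in general it does not, even for smooth conductivities with simple eigenvalues in a ball. It does for real analytic conductivities on any domain with non-zero Euler characteristic. Using the recent solution of the smooth problem up to diffeomorphisms \cite{O}, we also prove uniqueness for non-trapping fields of eigenvectors, in the class $C^\infty$ when they are integrable and in the Gevrey class of order two otherwise. In particular, every smooth diagonal conductivity is determined by its Dirichlet-to-Neumann map.

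\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain. A voltage $f$ applied on $\partial\Omega$ generates the potential $u$ which solves
\begin{equation}\label{dirichlet}
\left\{\begin{array}{ll}\dv(\sigma\nabla u)=0,&\text{in }\Omega,\\ u=f,&\text{on }\partial\Omega.\end{array}\right.
\end{equation}
The conductivity $\sigma$ is a symmetric matrix such that, for some $\lambda\ge1$,
\begin{equation}\label{ell}
\lambda^{-1}|\xi|^2\le\sigma(x)\xi\cdot\xi\le\lambda|\xi|^2,\qquad x\in\Om,\ \xi\in\R^n.
\end{equation}
In Electrical Impedance Tomography (EIT) one seeks $\sigma$ from the Dirichlet-to-Neumann (D-N) map $\Lambda_\sigma:f\mapsto\sigma\nabla u\cdot\nu|_{\partial\Omega}$, \cite{C}. The energy of $u$ is its Dirichlet integral for the metric
\begin{equation}\label{g}
g=(\det\sigma)^{\frac1{n-2}}\sigma^{-1},\qquad\text{equivalently}\qquad\sigma=(\det g)^{\frac12}g^{-1}.
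\end{equation}
Hence, as Tartar observed (see \cite{Ko-V}), pulling $g$ back by a diffeomorphism which fixes $\partial\Omega$ does not change $\Lambda_\sigma$. There is no other obstruction for real analytic metrics \cite{Le-U}, \cite{La-U}, and the same has recently been shown for smooth ones in the preprint \cite{O}. An image, however, requires $\sigma$ itself, and one needs prior information which excludes Tartar's construction.

Two kinds of such information have been shown to work. In the first, a single scalar function is unknown. It may be one eigenvalue, as in Kohn and Vogelius \cite{Ko-V}, a conformal factor, as in Lionheart \cite{L}, or the parameter of a monotone family \cite{A}, \cite{A-G}, \cite{G-L}. In the second, finitely many numbers are unknown, the conductivity being piecewise constant \cite{Al-dH-G} or piecewise polynomial \cite{Ca}.

Medical imaging offers information of a third kind. The principal directions of a tissue can be estimated by diffusion tensor MRI, while the principal conductivities remain unknown. One is then asked to find $n$ functions, the eigenvalues of $\sigma$, given its eigenvectors $e_1(x),\dots,e_n(x)$. For $n=3$ the prior removes three of the six entries of $\sigma$, just as many as there are components in a diffeomorphism. Abascal, Lionheart, Arridge, Schweiger, Atkinson and Holder \cite{Ab} pointed out that no uniqueness theorem was available under this constraint, and their computations suggested that uniqueness holds. We are not aware of a later proof or counterexample, even for a constant frame $e_1,\dots,e_n$.

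In this paper we answer their question in the negative, and we give geometric conditions under which the answer becomes positive.
\begin{itemize}
\item On every domain there are two distinct smooth conductivities with simple eigenvalues, the same eigenvectors and the same D-N map.
\item Real analytic conductivities are determined, whatever the frame, if the Euler characteristic of $\Om$ is not zero. They need not be determined on a solid torus.
\item If the frame is non-trapping, uniqueness holds without analyticity: in $C^\infty$ for integrable frames, such as those of orthogonal coordinates, and in the Gevrey class $G^2$ for arbitrary frames.
\end{itemize}
Only the last statement uses \cite{O}.

Our starting point is the idea of Alessandrini, Gaburro and Sincich \cite{Al-G-S}, which makes quantitative an argument of \cite{Al-dH-G}. The measurements give the tangential part of $g$, and the full matrix follows by linear algebra once the tangent planes are suitably placed. In \cite{Al-G-S} the metric is constant near the boundary, so that three different tangent planes can be combined. Here $g$ varies from point to point and only one plane is available. We show that one plane is enough precisely when its normal has non-zero components along at least three eigenvectors, and that a boundary which encloses a domain of non-zero Euler characteristic must bend enough to have such a normal. The same linear algebra then recovers every derivative of $g$.

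In the interior the role of the boundary is taken by a family of level surfaces with normals of this type. They are non-characteristic for a hyperbolic system satisfied by the unknown diffeomorphism. For integrable frames the hyperbolic structure is that found by DeTurck and Yang \cite{DT-Y} for triply orthogonal coordinates. For general frames a derivative is lost, and we combine Holmgren's duality with Gevrey estimates of the kind introduced by Leray and Ohya \cite{Le-O}. In both cases we have to allow for parts of $\partial\Omega$ which are characteristic.

Section \ref{sec2} gives the definitions and the statements. Section \ref{sec3} proves a local uniqueness lemma for products of vector fields. In Section \ref{sec4} we pass from the tangential part of $g$ to its Taylor series at the boundary, and in Section \ref{sec5} we determine $g$ in the interior. The counterexamples are built in Section \ref{sec6}.

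\section{Main Results}\label{sec2}
\subsection{Notation and assumptions}

Throughout, $\Omega\subset\R^n$, $n\ge3$, is bounded, open and connected, with $C^\infty$ boundary and outer unit normal $\nu$. We identify metrics with symmetric matrices, and a vector field $V$ with the derivative $Vu=V\cdot\nabla u$. Repeated indices are not summed.

A function is of class $G^2$ on an open set if on each compact subset $|\partial^\alpha u|\le AR^{|\alpha|}(|\alpha|!)^2$ for some $A,R$ and all $\alpha$. This class contains cut-off functions and is closed under products, derivatives and compositions. Solutions of ordinary differential equations with $G^2$ right-hand side are $G^2$ functions of time, initial data and parameters \cite{Kom}. By \emph{analytic}, or $G^2$, on $\Om$ we mean on a neighborhood of $\Om$.

\subsubsection{The Dirichlet-to-Neumann map.}
Let $\Sigma\subset\partial\Omega$ be open and non-empty. The local D-N map is defined by
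\[
\langle\Lambda^\Sigma_\sigma f_1,f_2\rangle=\int_\Omega\sigma\nabla u_1\cdot\nabla u_2,\qquad f_1,f_2\in C_c^\infty(\Sigma),
\]
where $u_i$ solves \eqref{dirichlet} with datum $f_i$. We write $\|\cdot\|_*$ for the norm of such a bilinear form with respect to $H^{\frac12}(\partial\Omega)$, and we omit $\Sigma$ when $\Sigma=\partial\Omega$.

\subsubsection{The frame of eigenvectors.}
A \emph{frame} $e=(e_1,\dots,e_n)$ is a family of $C^\infty$ vector fields on $\Om$ which are orthonormal at each point. The admissible conductivities are
\[
\mathcal C(e)=\Big\{\sigma=\sum_{i=1}^ns_i\,e_i\otimes e_i\ :\ s_i\in C^\infty(\Om),\ s_i>0\Big\}.
\]
By \eqref{g}, $\sigma$ is diagonal in the frame if and only if $g$ is. We write $\xi_i=\xi\cdot e_i$ for the components of a vector $\xi$ in the frame.

\begin{definition}
A vector is \emph{oblique} at $x$ if at least three of its components in the frame $e(x)$ are non-zero. A point $P\in\partial\Omega$ is oblique if $\nu(P)$ is. We denote by $\kappa(P)$ the third largest of the numbers $|\nu_i(P)|$.
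\end{definition}

\begin{definition}
The frame is \emph{non-trapping} if there is $\varphi\in C^\infty(\Om)$ such that $\nabla\varphi$ is oblique at every point of $\Om$. It is \emph{integrable} if $[e_i,e_j]\in\operatorname{span}(e_i,e_j)$ for all $i,j$.
\end{definition}

The frame tangent to a system of orthogonal curvilinear coordinates $y_1,\dots,y_n$ on $\Om$ is integrable, and it is non-trapping with $\varphi=y_1+y_2+y_3$. Any frame for which $e_1,e_2,e_3$ stay within $35^\circ$ of the first three Cartesian directions is non-trapping with $\varphi=x_1+x_2+x_3$.

\subsection{Uniqueness and non-uniqueness}

\begin{theorem}\label{thmA}
Let $e$ be any frame, let $\sigma^{(1)},\sigma^{(2)}\in\mathcal C(e)$ satisfy \eqref{ell}, and let $P\in\Sigma$ be oblique.
\begin{enumerate}
\item[i)] With $C$ depending only on $\Omega$ and $\lambda$,
\[
\|\sigma^{(1)}(P)-\sigma^{(2)}(P)\|\le C\kappa(P)^{-2}\,\|\Lambda^\Sigma_{\sigma^{(1)}}-\Lambda^\Sigma_{\sigma^{(2)}}\|_*.
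\]
\item[ii)] If $\Lambda^\Sigma_{\sigma^{(1)}}=\Lambda^\Sigma_{\sigma^{(2)}}$, then all derivatives of $\sigma^{(1)}-\sigma^{(2)}$ vanish at $P$. If the conductivities are also analytic on $\Om$, then $\sigma^{(1)}=\sigma^{(2)}$.
\end{enumerate}
Oblique points exist whenever the Euler characteristic $\chi(\Om)$ is not zero. If, in addition, $\partial\Omega$ is connected and both $\partial\Omega$ and $e$ are analytic, then every $\Sigma$ contains one.
\end{theorem}

For $n=3$ we have $\chi(\partial\Omega)=2\chi(\Om)$, so the only connected boundaries with $\chi(\Om)=0$ are the tori.

\begin{theorem}\label{thmB}
Let $e$ be non-trapping, with function $\varphi$, and let $\sigma^{(1)},\sigma^{(2)}\in\mathcal C(e)$. Assume one of the following:
\begin{enumerate}
\item[a)] $e$ is integrable;
\item[b)] $e$, $\sigma^{(1)}$ and $\sigma^{(2)}$ are of class $G^2$ on $\Om$.
\end{enumerate}
Let $c\in\R$ be such that $\partial\Omega\cap\{\varphi>c\}\subset\Sigma$. If $\Lambda^\Sigma_{\sigma^{(1)}}=\Lambda^\Sigma_{\sigma^{(2)}}$, then
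\[
\sigma^{(1)}=\sigma^{(2)}\qquad\text{in }\Omega\cap\{\varphi>c\}.
\]
In particular, $\Lambda_{\sigma^{(1)}}=\Lambda_{\sigma^{(2)}}$ implies $\sigma^{(1)}=\sigma^{(2)}$ in $\Omega$.
\end{theorem}

\begin{corollary}
On any bounded smooth domain of $\R^n$, $n\ge3$, the D-N map is injective on the conductivities $\operatorname{diag}(s_1(x),\dots,s_n(x))$ with positive $s_i\in C^\infty(\Om)$.
\end{corollary}

Neither the topological condition nor the non-trapping condition can be dropped.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item[i)] For every $\Omega$ and every ball $B\Subset\Omega$ there are a $G^2$ frame $e$ and two distinct $G^2$ conductivities in $\mathcal C(e)$ with the same D-N map. Their eigenvalues are everywhere simple, and outside $B$ they are equal to the same constant matrix.
\item[ii)] On a solid torus of revolution in $\R^3$ there are two distinct analytic conductivities, diagonal in the frame of cylindrical coordinates, with the same D-N map.
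\end{enumerate}
\end{theorem}

\begin{remark}
One case is not decided here, namely whether $G^2$ can be replaced by $C^\infty$ in Theorem \ref{thmB} b) when the frame is not integrable.
\end{remark}

\section{A uniqueness lemma for products of vector fields}\label{sec3}

The following result is in the spirit of \cite{Le-O}. We give a proof, since we need it for weak solutions and at the limiting Gevrey index.

\begin{lemma}\label{holmgren}
Near $0\in\R^n$, let $V_i,W_i$, $i=1,\dots,n$, be real $G^2$ vector fields and let $\mathcal B$ be an $n\times n$ matrix of first order operators with $G^2$ coefficients. Let $\varphi$ be smooth, with $V_i\varphi(0)\ne0$ and $W_i\varphi(0)\neq0$ for all $i$. If a continuous $Y=(Y_1,\dots,Y_n)$ satisfies
\begin{equation}\label{second}
V_iW_iY_i=(\mathcal BY)_i,\qquad i=1,\dots,n,
\end{equation}
in the sense of distributions, and $Y=0$ where $\varphi>\varphi(0)$, then $Y=0$ near $0$.
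\end{lemma}

\begin{proof}
\emph{Step 1. Duality.} Choose linear coordinates $(t,y)\in\R\times\R^{n-1}$ with $\varphi-\varphi(0)=-t+O(t^2+|y|^2)$. Replacing $t$ by $t+C|y|^2$, with $C$ large, we may assume that
\[
\operatorname{supp}Y\subset\{t\ge|y|^2\}\quad\text{near }0.
\]
The coefficients of $\partial_t$ in $V_i$ and $W_i$ do not vanish near $0$. Let $\omega_i$ be their product. Given a small $T>0$, put $s=T-t$. The transpose of \eqref{second}, with unknown $Z$ and right-hand side $(\omega_if_i)_i$, can be written as
\begin{equation}\label{adjoint}
\begin{aligned}
(\partial_s+a_i\cdot\nabla_y)Z_i&=U_i,\\
(\partial_s+b_i\cdot\nabla_y)U_i&=(HU)_i+(QZ)_i+f_i.
\end{aligned}
\end{equation}
Here $H$ is a matrix and $Q=Q^1\cdot\nabla_y+Q^0$ is a matrix of first order operators in $y$ only, because $\partial_sZ$ has been eliminated by the first equation. We multiply the coefficients by a $G^2$ cut-off equal to one near $0$, so that they are defined on $\R^n$. We also fix a $G^2$ cut-off $\zeta(y)$ equal to one near $y=0$.

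We shall show that, for all small $T$ and for every vector polynomial $\pi(t,y)$, system \eqref{adjoint} with $f=\zeta\pi$ has a solution in $0\le s\le2T$ with $Z=U=0$ at $s=0$ and $Z\in C^2$. Granting this, extend $Z$ by zero to $t>T$. The extension is locally in $H^2$. After multiplication by a cut-off equal to one near $\mathcal K=\{|y|^2\le t\le T\}$ it is an admissible test function for \eqref{second}, and we obtain
\[
\sum_i\int_{\mathcal K}\omega_iY_i\pi_i=0.
\]
By the density of polynomials, $Y=0$ on $\mathcal K$, hence near $0$.

\emph{Step 2. An estimate for transport equations.} For a function $u(s,y)$ with several components, let $[u]_m(s)$ be the sum of $\sup_y|\partial_{y_{l_1}}\cdots\partial_{y_{l_m}}u_i|$ over all components $i$ and all ordered $m$-tuples $(l_1,\dots,l_m)$. Leibniz' rule gives $[uv]_m\le\sum_l\binom ml[u]_l[v]_{m-l}$. There are $A,R\ge1$, independent of $s$ and $T$, such that each of $a,b,H,Q^0,Q^1,\zeta$ satisfies $[\,\cdot\,]_m\le AR^mm!^2$. Set
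\[
L=2AR,\qquad\mu_m(s)=(2R)^m\,m!^2\,e^{L(m+1)s}.
\]
For $0\le l\le m\le M$ we have
\begin{equation}\label{binom}
\begin{aligned}
\binom ml\,l!^2\,(M-l)!^2&\le M!^2,\\
\binom ml\,l!^2\,(M+1-l)!^2&\le M\cdot M!^2\qquad\text{if }l\ge1.
\end{aligned}
\end{equation}
The first inequality follows from $\binom ml\le\binom Ml$. For the second we also use $\binom Ml=\frac{M+1-l}{M+1}\binom{M+1}l$ and $\binom{M+1}l\ge M+1$.

Let $u$ solve $(\partial_s+b_i\cdot\nabla_y)u_i=(Hu)_i+F_i$ with $u=0$ at $s=0$. When $F$ is smooth with bounded $y$-derivatives, such a solution exists and has the same properties, by the method of characteristics. We claim that, for integers $p,q\ge0$,
\begin{equation}\label{transport}
[F]_m\le K\mu_{m+p}\frac{s^q}{q!}\ \text{ for all }m
\quad\Longrightarrow\quad
[u]_m\le K\mu_{m+p}\frac{s^{q+1}}{(q+1)!}\ \text{ for all }m.
\end{equation}
Indeed, differentiating in $y$ and integrating along the characteristics,
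\[
[u]_m(s)\le\int_0^s\Big([F]_m+\sum_{l=1}^m\binom mlAR^ll!^2[u]_{m+1-l}+\sum_{l=0}^m\binom mlAR^ll!^2[u]_{m-l}\Big).
\]
Let $\beta_m(s)$ be the claimed bound for $[u]_m$, and let $M=m+p$. If each $[u]_k$ is replaced by $\beta_k$, then by \eqref{binom} the two sums are at most $2ARM\beta_m$ and $2A\beta_m$ respectively. Their total is thus at most $L(M+1)\beta_m$. Since
\[
\beta_m'=K\mu_M\frac{s^q}{q!}+L(M+1)\beta_m,\qquad\beta_m(0)=0,
\]
the claim follows by induction on $m$ and Gronwall's inequality. The same proof applies with $a$ in place of $b$ and with $H=0$.

\emph{Step 3. Solution of \eqref{adjoint}.} By Leibniz' rule, $[f]_m\le K\mu_m$ for all $m$, where only $K$ depends on the polynomial. The first inequality in \eqref{binom}, with $M=m+p+1$, shows that, for $\theta=\theta(s)\ge0$,
\begin{equation}\label{loss}
[Z]_m\le\theta\mu_{m+p}\ \text{ for all }m\quad\Longrightarrow\quad[QZ]_m\le4A\theta\mu_{m+p+1}\ \text{ for all }m.
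\end{equation}
Define $U^{(p)},Z^{(p)}$, with zero data at $s=0$, by
\[
(\partial_s+b_i\cdot\nabla_y)U^{(p)}_i=(HU^{(p)})_i+F_i^{(p)},\qquad(\partial_s+a_i\cdot\nabla_y)Z^{(p)}_i=U^{(p)}_i,
\]
where $F^{(0)}=f$ and $F^{(p+1)}=QZ^{(p)}$. From \eqref{transport} and \eqref{loss}, by induction,
\[
[U^{(p)}]_m\le K(4A)^p\mu_{m+p}\frac{s^{2p+1}}{(2p+1)!},\qquad
[Z^{(p)}]_m\le K(4A)^p\mu_{m+p}\frac{s^{2p+2}}{(2p+2)!}.
\]
For each fixed $m$, the ratio of consecutive bounds tends to $Ls^2e^{Ls}$ as $p\to\infty$. If $4LT^2e^{2LT}<1$, the series $U=\sum U^{(p)}$ and $Z=\sum Z^{(p)}$ therefore converge uniformly for $0\le s\le2T$, together with all their $y$-derivatives. They solve \eqref{adjoint}, and the equations show that $Z\in C^2$. The condition on $T$ does not involve $K$, as required.
\end{proof}

\section{The tangential part of $g$ and determination at the boundary}\label{sec4}

For $x\in\partial\Omega$, let $h(x)$ be the tangential part of $g(x)$, that is, its restriction to $\nu(x)^\perp$, written in an orthonormal basis. We recall what the measurements say about it.

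\begin{theorem}[{\cite{Le-U}; see also \cite{K-Y} and \cite[Section 2]{O}}]\label{LU}
Let $\sigma$ be smooth on $\Om$ and $n\ge3$. On $\Sigma$, the map $\Lambda_\sigma^\Sigma$ is a classical pseudodifferential operator of order one, whose principal symbol $q$ is given by
\[
q(x,\xi)^2=(\det h(x))\,h(x)^{-1}\xi\cdot\xi.
\]
Its full symbol determines, at each point of $\Sigma$, the Taylor series of $g$ in the boundary normal coordinates of $g$.
\end{theorem}

The next lemma takes the place of the argument with three tangent planes in \cite[Section 5]{Al-G-S}.

\begin{lemma}\label{algebra}
Let $P\in\partial\Omega$ be oblique and let $D=\sum_iD_i\,e_i(P)\otimes e_i(P)$. Then
\begin{equation}\label{oneplane}
\|D\|\le\kappa(P)^{-2}\sup\{|Dv\cdot w|\ :\ v,w\perp\nu(P),\ |v|,|w|\le1\}.
\end{equation}
If $P$ is not oblique, there is a non-zero $D$ of this form whose tangential part vanishes.
\end{lemma}

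\begin{proof}
The vectors $\nu_je_i-\nu_ie_j$ are tangent and have length at most one. For distinct $i,j,k$,
\begin{equation}\label{three}
D(\nu_je_i-\nu_ie_j)\cdot(\nu_ke_i-\nu_ie_k)=\nu_j\nu_kD_i.
\end{equation}
For each $i$ we can choose $j,k$ with $|\nu_j|,|\nu_k|\ge\kappa(P)$, and \eqref{oneplane} follows. If instead $\nu=\nu_1e_1+\nu_2e_2$, take $D=\nu_1^2\,e_1\otimes e_1-\nu_2^2\,e_2\otimes e_2$.
\end{proof}

\begin{lemma}\label{topology}
If $\chi(\Om)\ne0$, then $\nu=(e_1+\dots+e_n)/\sqrt n$ at some point of $\partial\Omega$.
\end{lemma}

\begin{proof}
Put $V=e_1+\dots+e_n$. If the conclusion fails, then $t\nu-(1-t)V\neq0$ on $\partial\Omega$ for all $t\in[0,1]$. We can then modify $-V$ in a thin collar and obtain a vector field on $\Om$ which has no zeros and equals $\nu$ on $\partial\Omega$. The Poincar\'e--Hopf theorem \cite{Mi} gives $\chi(\Om)=0$.
\end{proof}

From now on $g^{(i)}$, $h^{(i)}$ and $q^{(i)}$ correspond to $\sigma^{(i)}$, $i=1,2$.

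\begin{proof}[Proof of Theorem \ref{thmA}]
i) Let $\varepsilon=\|\Lambda^\Sigma_{\sigma^{(1)}}-\Lambda^\Sigma_{\sigma^{(2)}}\|_*$ and let $\xi$ be a unit tangent vector at $P$. Take $f_\tau=\eta\,e^{\sqrt{-1}\,\tau\xi\cdot x}$, with a real $\eta\in C_c^\infty(\Sigma)$ supported near $P$. If $\xi_T$ denotes the tangential projection of $\xi$, then as $\tau\to\infty$
\[
\tau^{-1}\langle\Lambda_{\sigma^{(i)}}^\Sigma f_\tau,\overline{f_\tau}\rangle\to\int_\Sigma\eta^2q^{(i)}(x,\xi_T)\,dS,
\qquad
\limsup\tau^{-1}\|f_\tau\|_{H^{1/2}}^2\le C\int_\Sigma\eta^2\,dS.
\]
Shrinking the support of $\eta$ to $P$ we get $|q^{(1)}(P,\xi)-q^{(2)}(P,\xi)|\le C\varepsilon$. By \eqref{ell}, the matrices $S^{(i)}=(\det h^{(i)})(h^{(i)})^{-1}$ then differ at $P$ by at most $C\varepsilon$. Since $h=(\det S)^{\frac1{n-2}}S^{-1}$, so do the $h^{(i)}$; compare \cite{K-Y}. We apply Lemma \ref{algebra} to $D=g^{(1)}(P)-g^{(2)}(P)$ and conclude by \eqref{g}.

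ii) All points of $\Sigma$ near $P$ are oblique, so $g^{(1)}=g^{(2)}$ there by i). Let $\Psi$ be the local diffeomorphism which sends a point to the point having the same boundary normal coordinates, the former computed with $g^{(1)}$ and the latter with $g^{(2)}$. Near $P$ it fixes $\partial\Omega$. Since the two metrics have the same inner unit normal, $D\Psi=I$ on $\partial\Omega$. By Theorem \ref{LU}, $\Psi^*g^{(2)}-g^{(1)}$ vanishes to infinite order on $\partial\Omega$.

Let $d$ be the distance from $\partial\Omega$. Suppose that $\Psi-\id=d^ma$, with $a$ smooth up to the boundary and $m\ge2$; we have just seen that this holds for $m=2$. Put $b=g^{(2)}a$. Then
\[
\Psi^*g^{(2)}=(D\Psi)^T(g^{(2)}\circ\Psi)D\Psi=g^{(2)}+md^{m-1}(\nabla d\otimes b+b\otimes\nabla d)+O(d^m).
\]
Therefore $d^{1-m}(g^{(1)}-g^{(2)})$ tends to $-m(\nu\otimes b+b\otimes\nu)$ at the boundary. This limit is diagonal in the frame, being a limit of diagonal matrices, and its tangential part is zero. By Lemma \ref{algebra} it vanishes, hence $b=0$ and $a=0$ on $\partial\Omega$. We can thus replace $m$ by $m+1$. It follows that $\Psi-\id$, and with it $g^{(1)}-g^{(2)}$, vanishes to infinite order at $P$. In the analytic case the connectedness of $\Omega$ gives $\sigma^{(1)}=\sigma^{(2)}$.

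Finally, if $\chi(\Om)\neq0$, the function $\nu_1\nu_2\nu_3$ is not identically zero on $\partial\Omega$, by Lemma \ref{topology}. When it is analytic and $\partial\Omega$ is connected, it cannot vanish on all of $\Sigma$.
\end{proof}

\section{Determination of the full metric $g$}\label{sec5}

We use the following result.

\begin{theorem}[{\cite[Theorem 1.1 and its full-boundary corollary]{O}}]\label{OAI}
Let $\sigma^{(1)},\sigma^{(2)}$ be smooth conductivities on $\Om$, $n\ge3$, with $\Lambda^\Sigma_{\sigma^{(1)}}=\Lambda^\Sigma_{\sigma^{(2)}}$. Then there is a diffeomorphism $\Phi:\Om\to\Om$, smooth up to the boundary, such that
\begin{equation}\label{iso}
\Phi|_\Sigma=\id,\qquad g^{(1)}=\Phi^*g^{(2)}.
\end{equation}
\end{theorem}

Our task is to prove that $\Phi$ is the identity. The rest of the section, up to the final proof, is independent of Theorem \ref{OAI}. We assume that $\sigma^{(1)},\sigma^{(2)}\in\mathcal C(e)$, that $\varphi$ and $c$ are as in Theorem \ref{thmB}, and that $\Phi$ is a smooth diffeomorphism of $\Om$ satisfying \eqref{iso}. We set $X=\Phi-\id$.

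At a point of $\Sigma$ the differential of $\Phi$ fixes the tangent plane and preserves its two sides, so that
\begin{equation}\label{rankone}
D\Phi\,v=v+(\nu\cdot v)\,a,\qquad1+a\cdot\nu>0,
\end{equation}
for some vector $a$. We do not assume that the points of $\Sigma$ are oblique, and so we cannot assert that $a=0$. The following weaker fact will be enough.

\begin{lemma}\label{bc}
On $\Sigma$ we have $\nu_i\nu_ja_k=0$ for all distinct $i,j,k$.
\end{lemma}

\begin{proof}
Suppose that $\nu_i\nu_j\ne0$. If $\nu_k=0$, then $D\Phi\,e_k=e_k$ and
\[
0=g^{(1)}e_i\cdot e_k=g^{(2)}(e_i+\nu_ia)\cdot e_k=\nu_ia_k\,g^{(2)}e_k\cdot e_k,
\]
so $a_k=0$. If $\nu_k\ne0$, the point is oblique. The two metrics have the same tangential part there, by \eqref{iso}, hence they are equal, by Lemma \ref{algebra}. Thus $D\Phi$ is a linear isometry which fixes a hyperplane and its sides, and $a=0$.
\end{proof}

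\begin{proposition}[Integrable frames]\label{rigidA}
If $e$ is integrable, then $\Phi=\id$ in $\Omega\cap\{\varphi>c\}$.
\end{proposition}

\begin{proof}
For $\tau>0$ put $\psi=(\varphi-c)_+^2e^{\tau\varphi}$. This weight is $C^1$ and vanishes on $\partial\Omega\setminus\Sigma$. Let $u$ be a smooth function and $V$ a smooth vector field on $\Om$, with $V\varphi\ge c_0>0$ and $u\,V\cdot\nu=0$ on $\Sigma$. Then $V\psi\ge\tau c_0\psi$ and $\int_\Omega\dv(u^2\psi V)=0$, whence
\begin{equation}\label{weighted}
\tau c_0\int_\Omega u^2\psi\le\int_\Omega\big(2|u||Vu|+|\dv V|\,u^2\big)\psi.
\end{equation}

Define $J_{jk}$ and the connection coefficients of $g^{(\alpha)}$, $\alpha=1,2$, by
\[
D\Phi(x)e_j(x)=\sum_kJ_{jk}(x)\,e_k(\Phi(x)),\qquad\nabla^{(\alpha)}_{e_i}e_j=\sum_k\Gamma^{(\alpha)k}_{ij}e_k.
\]
If $i,j,k$ are distinct, each term of Koszul's formula for $g^{(\alpha)}(\nabla^{(\alpha)}_{e_i}e_j,e_k)$ vanishes, because the metric is diagonal and the frame is integrable. Hence $\Gamma^{(\alpha)k}_{ij}=0$ for such indices. An isometry preserves the Levi-Civita connection, which means that
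\[
e_iJ_{jk}=\sum_l\Gamma^{(1)l}_{ij}J_{lk}-\sum_{l,m}(\Gamma^{(2)k}_{lm}\circ\Phi)\,J_{il}J_{jm}.
\]
Take $i,j,k$ distinct. The term $l=k$ of the first sum and the term $(l,m)=(i,j)$ of the second are zero, and every other term contains an off-diagonal entry of $J$. Therefore
\begin{equation}\label{offdiag}
|e_iJ_{jk}|\le Cp,\qquad\text{where }p^2=\sum_{l\ne m}J_{lm}^2.
\end{equation}
For $j\ne k$ we apply \eqref{weighted} with
\[
u=J_{jk},\qquad V=\sum_{i\notin\{j,k\}}(e_i\varphi)\,e_i.
\]
We have $V\varphi>0$ on $\Om$ since $\nabla\varphi$ is oblique. On $\Sigma$ we have $J_{jk}=\nu_ja_k$ by \eqref{rankone}, so $u\,V\cdot\nu=0$ by Lemma \ref{bc}. Summing over $j\neq k$ and using \eqref{offdiag}, we find $\tau\int p^2\psi\le C\int p^2\psi$, with $C$ independent of $\tau$. For large $\tau$ this gives $p=0$ in $\{\varphi>c\}$.

Now let $X_k=X\cdot e_k$. In $\{\varphi>c\}$, for $j\ne k$,
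\[
e_jX_k=J_{jj}\,\big(e_j\circ\Phi-e_j\big)\cdot e_k+X\cdot(e_j\cdot\nabla)e_k,
\]
so that $|e_jX_k|\le C|X|$. Moreover $X_k=0$ on $\Sigma$. We apply \eqref{weighted} with $u=X_k$ and $V=\sum_{j\ne k}(e_j\varphi)e_j$, sum over $k$, and conclude in the same way that $X=0$ in $\{\varphi>c\}$.
\end{proof}

When the frame is not integrable, the two terms which dropped out above are present, and \eqref{offdiag} is no longer available. We then rely on Lemma \ref{holmgren}.

\begin{proposition}[General frames]\label{rigidB}
If $e$, $\sigma^{(1)}$ and $\sigma^{(2)}$ are $G^2$ on $\Om$, then $\Phi=\id$ in $\Omega\cap\{\varphi>c\}$.
\end{proposition}

\begin{proof}
Suppose not, and let $x_0$ be a maximum point of $\varphi$ on the support of $X$ in $\Om$. Then $\varphi(x_0)>c$, so that any part of $\partial\Omega$ near $x_0$ lies in $\Sigma$. If $x_0\in\Omega$, it is a limit of points around which $\Phi=\id$, because $\nabla\varphi\ne0$. If $x_0\in\partial\Omega$, then \eqref{rankone} holds there. In either case
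\begin{equation}\label{x0}
X(x_0)=0,\qquad I+D\Phi(x_0)\ \text{is invertible}.
\end{equation}
We extend $\varphi$ smoothly to a neighborhood of $x_0$.

\emph{Step 1. $\Phi$ has a $G^2$ extension to a neighborhood of $x_0$.} In Cartesian coordinates, the transformation law of the Christoffel symbols expresses the second derivatives of the isometry $\Phi$ in terms of $x$, $\Phi$ and $D\Phi$. Thus $\Theta=(\Phi,D\Phi)$ satisfies $\partial_{x_i}\Theta=\mathcal F_i(x,\Theta)$ on $\Om$, with $\mathcal F_i$ of class $G^2$ on an open set containing the graph of $\Theta$. Choose $z\in\Omega$ such that the segment from $z$ to $x$ lies in $\Om$ for all $x\in\Om$ close to $x_0$. Consider, with $x$ as a parameter, the problem
\[
\frac{d\vartheta}{dt}=\sum_i(x_i-z_i)\,\mathcal F_i\big(z+t(x-z),\vartheta\big),\qquad\vartheta(0)=\Theta(z).
\]
It has a solution on $[0,1]$ for $x=x_0$, hence for all $x$ in a ball $\mathcal U$ centered at $x_0$. The value $\vartheta(1)$ is a $G^2$ function of $x$ which equals $\Theta(x)$ on $\mathcal U\cap\Om$. We keep the names $\Phi$ and $X$ for the extensions, and we shrink $\mathcal U$ when needed.

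\emph{Step 2. A linear system.} On $\mathcal U$ define
\[
\gamma=g^{(2)}\circ\Phi,\qquad w_k=e_k+\tfrac12e_kX=\tfrac12(I+D\Phi)e_k,\qquad Y_k=X\cdot\gamma w_k.
\]
By \eqref{x0} the vectors $\gamma w_k$ form a basis, so $X=\mathcal MY$ for a $G^2$ matrix $\mathcal M$. For $j\ne k$ we have, in $\mathcal U\cap\Om$,
\begin{align*}
0=g^{(1)}e_j\cdot e_k&=\gamma(e_j+e_jX)\cdot(e_k+e_kX)\\
&=\gamma e_j\cdot e_k+(e_jX)\cdot\gamma w_k+(e_kX)\cdot\gamma w_j.
\end{align*}
Since $g^{(2)}e_j\cdot e_k=0$, the first term in the last line equals
\[
\Big(\int_0^1(X\cdot\nabla g^{(2)})(x+tX)\,dt\Big)e_j\cdot e_k,
\]
which is a linear combination of the components of $X$ with $G^2$ coefficients. The other two terms add up to
\[
e_jY_k+e_kY_j-X\cdot\big(e_j(\gamma w_k)+e_k(\gamma w_j)\big).
\]
Hence there are $G^2$ functions $b_{jk}^l$, defined on the whole of $\mathcal U$, such that
\begin{equation}\label{first}
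E_{jk}:=e_jY_k+e_kY_j=\sum_lb^l_{jk}Y_l,\qquad j\ne k,
\end{equation}
in $\mathcal U\cap\Om$.

We now redefine $Y$ to be zero in $\mathcal U\setminus\Om$. Since $X=0$ on $\mathcal U\cap\partial\Omega$, the new $Y$ is Lipschitz. It satisfies \eqref{first} almost everywhere in $\mathcal U$, hence in the sense of distributions. It also vanishes where $\varphi>\varphi(x_0)$.

\emph{Step 3. Conclusion.} For distinct $i,j,k$ we have the differential counterpart of \eqref{three},
\[
2e_je_kY_i=e_kE_{ij}+e_jE_{ik}-e_iE_{jk}-[e_k,e_j]Y_i-[e_k,e_i]Y_j-[e_j,e_i]Y_k.
\]
By \eqref{first}, the right-hand side is a first order operator with $G^2$ coefficients applied to $Y$. As $\nabla\varphi(x_0)$ is oblique, for each $i$ we can choose $j,k$, distinct and different from $i$, such that $e_j\varphi(x_0)\neq0$ and $e_k\varphi(x_0)\ne0$. Lemma \ref{holmgren}, with $V_i=e_j$ and $W_i=e_k$, gives $Y=0$ near $x_0$. Thus $X=0$ near $x_0$ in $\Om$, whereas $x_0$ belongs to the support of $X$.
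\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Phi$ be given by Theorem \ref{OAI}. By Proposition \ref{rigidA} in case a), and by Proposition \ref{rigidB} in case b), $\Phi=\id$ in $\Omega\cap\{\varphi>c\}$. Then $g^{(1)}=g^{(2)}$ in this set, by \eqref{iso}, and $\sigma^{(1)}=\sigma^{(2)}$ there, by \eqref{g}. For the last assertion take $c<\min\varphi$.
\end{proof}

\section{Examples of non-uniqueness}\label{sec6}

In both examples we produce two distinct metrics which are diagonal in the same frame and are related by a diffeomorphism fixing $\partial\Omega$. By Tartar's observation, the corresponding conductivities have the same D-N map.

The first example stretches a layer in its normal direction. For flat layers this device goes back to Maillet and Doll \cite{M-D}, and for spherical ones it is familiar from \cite{G-L-U}. The difficulty is that the layer must be closed and must carry a frame which extends without singularities to the whole domain. For $n=3$, this rules out spheres.

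\begin{proof}[Proof of Theorem \ref{thmC} i)]
Let $\mathcal S\subset B$ be the boundary of a thin tube around a round circle, and let $N:\mathcal S\to\mathbb S^{n-1}$ be its outer normal. At each point $N$ is orthogonal to the unit tangent of the circle at the nearest point, so the two fields are homotopic. The latter factors through a loop in $\mathbb S^{n-1}$, which is simply connected. Hence $N$ is homotopic to a constant.

By homotopy lifting for the fibration $SO(n)\to\mathbb S^{n-1}$, there is a map $(\ell_1,\dots,\ell_{n-1},N):\mathcal S\to SO(n)$ homotopic to the constant $I$. We may take the $\ell_j$ analytic: approximate them by polynomial fields, project on the tangent planes, and orthonormalize.

Near $\mathcal S$ use the coordinates $x=y+rN(y)$, $y\in\mathcal S$, and consider the product metric
\[
g_*=k+n\,dr^2,\qquad\text{where }k=\sum_{j=1}^{n-1}j\,\ell_j\otimes\ell_j\ \text{is a metric on }\mathcal S.
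\]
As a matrix field, $g_*$ has the eigenvector $N(y)$ with eigenvalue $n$ for every $r$. At $r=0$ its other eigenvectors are the $\ell_j$, with eigenvalues $j$. Choose $\delta>0$ so small that the shell $\{|r|\le4\delta\}$ lies in $B$ and that, in this shell, the $j$-th eigenvalue of $g_*$ is within $\frac14$ of $j$. The unit eigenvectors which continue $(\ell_1,\dots,\ell_{n-1},N)$ form an analytic map $e$ from the shell to $SO(n)$, homotopic to $I$.

Performing the homotopy in $3\delta\le|r|\le4\delta$, we extend $e$ from $\{|r|\le3\delta\}$ to a continuous map $\R^n\to SO(n)$ equal to $I$ outside the shell. We mollify this map with a $G^2$ kernel of small support, join it to $e$ by a $G^2$ cut-off in $2\delta\le|r|\le3\delta$, and orthonormalize. The result is a $G^2$ frame on $\R^n$, still called $e$, which is unchanged for $|r|\le2\delta$ and is Cartesian outside $B$.

Let $\eta(r)\in[0,1]$ be a $G^2$ cut-off, equal to one for $|r|\le\delta$ and supported in $|r|<2\delta$, and set
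\[
g^{(1)}=\eta g_*+(1-\eta)\sum_{j=1}^nj\,e_j\otimes e_j.
\]
Let $\rho\ne\id$ be a $G^2$ diffeomorphism of $\R$, equal to the identity outside a compact subset of $(-\delta,\delta)$, with $|n\rho'^2-n|<\frac14$. Define $\Phi(y,r)=(y,\rho(r))$ in the shell, $\Phi=\id$ elsewhere, and $g^{(2)}=\Phi^*g^{(1)}$. Then
\[
g^{(2)}=k+n\rho'(r)^2dr^2\quad\text{for }|r|\le\delta,\qquad g^{(2)}=g^{(1)}\quad\text{elsewhere}.
\]
The two metrics are distinct, of class $G^2$ and diagonal in $e$. Their $j$-th eigenvalues are within $\frac14$ of $j$, hence simple, and outside $B$ both equal $\operatorname{diag}(1,\dots,n)$. The assertions on the conductivities follow from \eqref{g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} ii)]
In cylindrical coordinates $(r,z,\theta)$ let
\[
\Omega=\{(r-2)^2+z^2<1\},\qquad f=\big(1-(r-2)^2-z^2\big)^2,
\]
and define
\[
\Phi(r,z,\theta)=(r+\varepsilon f_r,\ z-\varepsilon f_z,\ \theta),\qquad
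g^{(1)}=\frac{dr^2}{1-\varepsilon f_{zz}}+\frac{dz^2}{1+\varepsilon f_{rr}}+d\theta^2.
\]
Since $\nabla f=0$ on $\partial\Omega$, for small $\varepsilon>0$ the map $\Phi$ is an analytic diffeomorphism of $\Om$ which fixes $\partial\Omega$. The $g^{(1)}$-product of the differentials of its first two components is
\[
(1-\varepsilon f_{zz})(1+\varepsilon f_{rr})(-\varepsilon f_{rz})+(1+\varepsilon f_{rr})(\varepsilon f_{rz})(1-\varepsilon f_{zz})=0,
\]
and both differentials are orthogonal to $d\theta$. Hence $g^{(2)}=(\Phi^{-1})^*g^{(1)}$ is analytic and diagonal in cylindrical coordinates as well. If $g^{(2)}$ were equal to $g^{(1)}$, then $\Phi$ would be an isometry fixing $\partial\Omega$ pointwise, and so the identity, which it is not.
\end{proof}

\end{document}
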